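\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\cE{{\mathcal E}}
\def\supp{\mathop{\rm supp}}
\def\Id{{\rm Id}}
\def\sB{{\mathsf B}}
\def\sD{{\mathsf D}}
\def\sN{{\mathsf N}}
\def\sH{{\mathsf H}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{High-Resolution Theory of Quantization\\ with Constrained Output Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source with distribution $\mu$ on $\R^n$ is quantized to $M$ levels, and the reconstruction must have a prescribed distribution $\psi$. As $M$ grows, the minimum distortion decreases to the optimal transport cost between $\mu$ and $\psi$. This paper finds the high-resolution limit of the excess distortion in every dimension and for every amount of common randomness. Multiplied by $M^{2/n}$, the excess converges to a universal constant times an explicit integral over the optimal coupling. For the squared error only a moment condition on $\mu$ and $\psi$ is needed. A class of smooth convex distortion measures is covered for compactly supported distributions. The universal constant equals Zador's constant when common randomness is unlimited, is twice as large when there is none, and exceeds Zador's constant by an amount of exact order $K^{-2/n}$ when the common randomness takes $K$ values. The limiting point density of optimal codes is identified, and a corresponding formula is proved for entropy-coded quantizers.
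\end{abstract}

\section{Introduction}

The minimum distortion of an $M$-level quantizer can rarely be computed, but it has a simple description in two limits. Rate-distortion theory fixes the rate and lets the dimension $n$ grow. High-resolution theory fixes $n$ and lets $M$ grow. The central result of the latter is Zador's theorem \cite{Zad82,BuWi82,GrLu00}: the minimum mean square error for a source with density $f$ behaves like $Q_n\|f\|_{n/(n+2)}M^{-2/n}$, where $Q_n$ depends only on $n$. A similar formula holds under an entropy constraint \cite{GrLiLi02}.

In perceptual coding one also wants to control the distribution of the reconstruction. Li, Klejsa, and Kleijn \cite{LiKlKl10} required it to equal the source distribution $\mu$. Saldi, Linder, and Y\"uksel \cite{SaLiYu15} allowed an arbitrary target $\psi$, proved that optimal randomized quantizers exist, and found the rate-distortion limit, which they later extended to limited common randomness \cite{SaLiYu15b}. These models now underlie the study of the rate-distortion-perception tradeoff \cite{BlMi19,ChKh26} and of compression with distribution shift \cite{LiZhChKh22}. The high-resolution limit was posed as an open problem in \cite{SaLiYu15}, where it was expected to depart substantially from the classical one when $\psi\neq\mu$.

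The known results in fixed dimension are partial. For $\psi=\mu$, the scalar scheme of \cite{LiKlKl10} is optimal at high resolution, and without common randomness the constraint exactly doubles the mean square error \cite{Yan21,ThAg21}. Zhou and Tian \cite{ZhTi24} and Tian \cite{Tia26} designed staggered and nested lattice quantizers with finite common randomness, and analyzed them for sources on circles. For $\psi\ne\mu$ and no common randomness the problem coincides with low-rank optimal transport, for which Scetbon and Cuturi \cite{ScCu22} gave error bounds. A construction of Eckstein and Nutz \cite{EcNu22} yields, in our terms, an excess mean square error of order at most $M^{-2/n}$. Precise asymptotics are available when transport is regularized by a divergence \cite{CaPeTa23,CaGoNu26}, but such a penalty does not determine the number of levels or the entropy of a code. To our knowledge, no analogue of Zador's formula has been established for general $\mu$ and $\psi$.

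In this paper we prove such a formula. Suppose the encoder and the decoder share a uniform random variable with $K\le\infty$ values. For the squared error, and for $\mu$ and $\psi$ with densities $f$ and $g$, the minimum distortion is
\begin{equation}\label{intro}
W_2^2(\mu,\psi)+Q_{n,K}\Bigl(\E\bigl[(f(X^*)g(Y^*))^{-\frac1{n+2}}\bigr]\Bigr)^{\frac{n+2}{n}}M^{-2/n}+o(M^{-2/n}),
\end{equation}
where $W_2$ is the Wasserstein distance and $(X^*,Y^*)$ is an optimal coupling. Nothing is assumed beyond a moment of order greater than two. In particular, the transport map need not be continuous, and the general statement allows singular components. We show that $Q_{n,\infty}=Q_n$, that $Q_{n,1}=2Q_n$, and that $Q_{n,K}-Q_n$ is of exact order $K^{-2/n}$. We also treat other convex distortion measures, the point density of optimal codes, and entropy coding.

The proof first converts the problem into distribution-preserving quantization with a locally quadratic distortion measure. This step uses Minty's parametrization \cite{Min62}, whose value in optimal transport is known from \cite{McPaWa12,EcNu22,CaPeTa23}. Unconstrained quantization with locally quadratic distortion was studied in \cite{LiChGr99,BoPa26}. The converse then examines small windows, in the manner of the blow-up method of \cite{FoMu92}. The main obstacle is that a code restricted to a window no longer has the right output distribution, since mass flows through the boundary. A similar difficulty is familiar in random matching \cite{BaBo13}. Our main tool, Lemma~\ref{lem_complete}, restores the constraint at negligible cost.

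Section~\ref{sec2} defines the codes. Section~\ref{sec3} states and proves the fixed-rate formula, Section~\ref{sec4} evaluates the effect of common randomness, and Section~\ref{sec5} treats entropy coding. The lemmas and the bounds on the constants are proved in the Appendix.

\section{Models of Output Constrained Quantization}
\label{sec2}

\subsection{Notation}

The dimension $n\ge1$ is fixed, and logarithms are natural. We write $\lambda$ for Lebesgue measure, $U=[0,1)^n$, and $\lambda_U$ for the uniform distribution on $U$. The total mass of a measure $\alpha$ is $|\alpha|$. For a matrix $B\succeq0$ let $\Gamma_B(s,t)=(s-t)^TB(s-t)$.

For a finite measure $\sigma$, let $D_M(\sigma)$ be the infimum of $\int\|s-\mathsf q(s)\|^2\sigma(ds)$ over ordinary $M$-level quantizers $\mathsf q$. We use Zador's theorem in the following form \cite[Theorem~6.2]{GrLu00}. If $\sigma$ has a finite moment of order greater than two and $w$ is the density of its absolutely continuous part, then
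\begin{equation}\label{zador}
\lim_{M\to\infty}M^{2/n}D_M(\sigma)=Q_n\|w\|_{n/(n+2)}<\infty,\qquad Q_n=\inf_MM^{2/n}D_M(\lambda_U)>0 .
\end{equation}
The entropy-constrained counterpart of $Q_n$ \cite{GrLiLi02} is
\[
Q_n^{\rm v}=\inf_{\mathsf q}e^{2H(\mathsf q(X))/n}\,\E\|X-\mathsf q(X)\|^2>0,\qquad X\sim\lambda_U .
\]
Merging cells of small total mass shows that this infimum is the same over quantizers with finite and with countable range.

\subsection{Codes with common randomness}

Fix $K\in\{1,2,\ldots\}\cup\{\infty\}$. Let $\nu$ be the uniform distribution on $\{1,\ldots,K\}$, or on $[0,1)$ if $K=\infty$. The source $X\sim\mu$ and the common randomness $Z\sim\nu$ are independent. A code consists of two stochastic kernels. The encoder draws a positive integer $I$ from $\mathsf e(\,\cdot\,|X,Z)$, and the decoder draws $Y\in\R^n$ from $\mathsf d(\,\cdot\,|I,Z)$. The code has $M$ levels if $I\le M$.

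Given a distortion measure $\rho$, let $L_K(M)$ be the infimum of $\E\rho(X,Y)$ over $M$-level codes with $Y\sim\psi$. Let $L_K^{\rm v}(R)$ be the infimum over codes with $Y\sim\psi$ and $H(I|Z)\le R$. When $K=\infty$ the private randomness of the kernels can be included in $Z$, so $L_\infty(M)$ is the optimum studied in \cite{SaLiYu15}. All these quantities are at least the optimal transport cost
\[
\hat T=\min\{\E\rho(X,Y):X\sim\mu,\ Y\sim\psi\}.
\]
The universal constants of the theory are defined by taking $\mu=\psi=\lambda_U$ and the squared error:
\[
Q_{n,K}=\inf_MM^{2/n}L_K(M),\qquad Q^{\rm v}_{n,K}=\inf_Re^{2R/n}L_K^{\rm v}(R).
\]

\subsection{Codes as families of product measures}

It is convenient to have a description of codes that allows restriction and summation. Consider a family $\{\gamma_{z,i}\}$ of finite product measures on $\R^n\times\R^n$, measurable in $z$. Its nonzero members are called \emph{cells}. The marginals of a cell $\gamma$ are denoted by $\alpha$ and $\beta$, so that $|\gamma|\gamma=\alpha\otimes\beta$. For numbers or measures $a_{z,i}$ attached to the cells, put
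\[
\av{a}=\int\sum_{i:\,\gamma_{z,i}\ne0}a_{z,i}\,\nu(dz).
\]
The family is a \emph{partial code for} a measure $\sigma$ if
\[
\sum_i\alpha_{z,i}\le\sigma\ \text{ for all }z,\qquad\av\beta\le\sigma,
\]
and a \emph{code for} $\sigma$ if both relations are equalities. For a probability measure $\sigma$, these are exactly the codes whose input $S$ and output $T$ both have distribution $\sigma$. The correspondence is $\gamma_{z,i}=\Pr\{(S,T)\in\cdot\,,I=i\,|\,Z=z\}$.

The average number of cells is $\av1$, the entropy is $H=-\av{|\gamma|\log|\gamma|}$, and the distortion with respect to a function $\Gamma(s,t)$ is $\cE=\int\Gamma\,d\av\gamma$. Let $\Delta_M(\sigma,\Gamma)$ be the infimum of $\cE$ over $M$-level codes for $\sigma$.

If $\bar s$ is the centroid of $\alpha$, then
\begin{equation}\label{pyth}
\int\|s-t\|^2d\gamma=\int\|s-\bar s\|^2\alpha(ds)+\int\|t-\bar s\|^2\beta(dt),
\end{equation}
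a decomposition used in \cite{FrMiMe21,LiZhChKh22}. Any decomposition of $\sigma$ into measures $\alpha$ gives the \emph{resampling} code with cells $\alpha\otimes\alpha/|\alpha|$. Hence
\begin{equation}\label{resample}
\Delta_M(\sigma,\Gamma_{\Id})\le2D_M(\sigma).
\end{equation}

\section{Fixed-Rate Quantization at High Resolution}
\label{sec3}

Let $\rho(x,y)=c(x-y)$. We work under either of two assumptions.

\smallskip
\noindent\textsc{Assumption 1}: $c(v)=\|v\|^2$, and $\mu$ and $\psi$ have finite moments of some order greater than two.

\smallskip
\noindent\textsc{Assumption 2}: $c\ge0$ is twice continuously differentiable, $\nabla^2c(v)\succ0$ for $v\ne0$, and $\mu$ and $\psi$ have compact support.

\smallskip
Let $v^*$ be a coupling that achieves $\hat T$. Let $f$ be the density of the absolutely continuous part of $\mu$, redefined as $+\infty$ on a Lebesgue null set that carries the singular part. Define $g$ from $\psi$ in the same way, and put
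\[
\omega(x,y)=\frac{\det\bigl(\frac12\nabla^2c(x-y)\bigr)}{f(x)g(y)},\qquad
J=\Bigl(\int\omega^{\frac1{n+2}}\,dv^*\Bigr)^{\frac{n+2}n}.
\]
For the squared error the numerator of $\omega$ is one.

\begin{theorem}\label{thm_main}
Under Assumption~1 or Assumption~2, $J$ is finite, and for every $K\le\infty$,
\[
\lim_{M\to\infty}M^{2/n}\bigl(L_K(M)-\hat T\bigr)=Q_{n,K}\,J .
\]
\end{theorem}

The next result says where good codes place their output levels.

\begin{theorem}\label{thm_density}
Suppose in addition that $J>0$. For any sequence of $M$-level codes with output distribution $\psi$ and distortion $\hat T+(Q_{n,K}J+o(1))M^{-2/n}$, the measures
\[
\frac1M\sum_{i=1}^M\int\mathsf d(\,\cdot\,|i,z)\,\nu(dz)
\]
converge weakly to the $y$-marginal of $J^{-n/(n+2)}\omega^{1/(n+2)}v^*$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[]
\item[(a)] For the squared error and $\psi=\mu$, we have $J=\|f\|_{n/(n+2)}$, as in \eqref{zador}. For Gaussian distributions with nonsingular covariance matrices $C_1$ and $C_2$, the optimal map is affine and
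\[
J=2\pi\bigl(1+\tfrac2n\bigr)^{(n+2)/2}(\det C_1\det C_2)^{1/(2n)}.
\]
\item[(b)] Let $\rho(x,y)=\|x-y\|^r$ with $r>2$, and let $\mu$ and $\psi$ have compactly supported densities. If $\psi=\mu$, resampling on a grid gives the classical order $O(M^{-r/n})$. If $\psi\ne\mu$, then $v^*$ charges $\{x\ne y\}$, so $J>0$ and the excess distortion has exact order $M^{-2/n}$. Thus any mismatch between the distributions changes the exponent.
\item[(c)] For $K=1$ the admissible joint distributions are the sums of $M$ product measures. Theorem~\ref{thm_main} therefore gives the asymptotic error of low-rank optimal transport \cite{ScCu22}, including its constant.
\end{itemize}
\end{remark}

\noindent\emph{Proof of Theorems~\ref{thm_main} and~\ref{thm_density}.}
We first replace the two distributions by a single one. The following lemma is proved in Appendix~\ref{appA}.

\begin{lemma}\label{lem_reduce}
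Suppose Assumption~2 holds, or $\rho$ is the squared error and $\mu,\psi$ have finite second moments. There are a probability measure $\sigma$ on a closed set $\Sigma\subset\R^n$, a continuous map $s\mapsto(x(s),y(s))$ on $\Sigma$ that carries $\sigma$ to $v^*$, and a Borel function $\Gamma$ on $\Sigma\times\Sigma$ with the following properties. Here $w$ is the density of the absolutely continuous part of $\sigma$.
\begin{itemize}
\item[(i)] The distributions of $(X,I,Z,Y)$ under codes from $\mu$ to $\psi$ are exactly those of $(x(S),I,Z,y(T))$ under codes for $\sigma$, and $\E\rho(X,Y)=\hat T+\E\Gamma(S,T)$.
\item[(ii)] $0\le\Gamma(s,t)\le\frac12\|s-t\|^2$. Every moment that is finite for both $\mu$ and $\psi$ is finite for $\sigma$.
\item[(iii)] For $\lambda$-a.e.\ $s_0$ with $w(s_0)>0$ there is a matrix $0\preceq B(s_0)\preceq\frac12\Id$, measurable in $s_0$, such that
\[
\Gamma(s,t)=\Gamma_{B(s_0)}(s,t)+o\bigl(\|s-s_0\|^2+\|t-s_0\|^2\bigr)\quad\text{as }s,t\to s_0\text{ in }\Sigma .
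\]
\item[(iv)] For almost every such $s_0$ with $B(s_0)\succ0$, if $\Gamma(s_k,t_k)\to0$ and one of the sequences $s_k,t_k$ converges to $s_0$, then so does the other.
\item[(v)] $\omega(x(s),y(s))$ equals $\det B(s)/w(s)^2$ almost everywhere for the absolutely continuous part of $\sigma$, and equals zero almost everywhere for its singular part.
\end{itemize}
\end{lemma}

Write $Q=Q_{n,K}$ and $q=w(\det B)^{1/n}$, with $q=0$ where $w=0$. By (v), $J=\|q\|_{n/(n+2)}$, which is finite by (ii), (iii), and \eqref{zador}. By (i), we must show that $M^{2/n}\Delta_M(\sigma,\Gamma)\to QJ$. The next lemma, proved in Appendix~\ref{appB}, settles the case of constant $w$ and $B$.

\begin{lemma}\label{lem_tile}
Let $B\succ0$.
\begin{itemize}
\item[(i)] Every code for $\lambda_U$ has $\Gamma_B$-distortion at least $Q^{\rm v}_{n,K}(\det B)^{1/n}e^{-2H/n}$. If it has finitely many levels, the distortion is also at least $Q_{n,K}(\det B)^{1/n}\av1^{-2/n}$.
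\item[(ii)] $M^{2/n}\Delta_M(\lambda_U,\Gamma_B)\to Q_{n,K}(\det B)^{1/n}$, and this also holds for singular $B\succeq0$.
\item[(iii)] As $R\to\infty$, there are codes for $\lambda_U$ with $H\le R$ and $\Gamma_B$-distortion $(Q^{\rm v}_{n,K}(\det B)^{1/n}+o(1))e^{-2R/n}$.
\end{itemize}
\end{lemma}

\emph{Achievability.} For a measure $\sigma'\le\sigma$ define
\[
\Phi(\sigma')=\limsup_{M\to\infty}\bigl(M^{2/n}\Delta_M(\sigma',\Gamma)\bigr)^{n/(n+2)}.
\]
If $w'$ is the density of the absolutely continuous part of $\sigma'$, then \eqref{zador}, \eqref{resample}, and Lemma~\ref{lem_reduce}(ii) give
\begin{equation}\label{crude}
\Phi(\sigma')\le\int(Q_nw')^{n/(n+2)}d\lambda .
\end{equation}
The union of codes for $\sigma_1$ and $\sigma_2$ is a code for $\sigma_1+\sigma_2$. Allocating levels in proportion to $\Phi(\sigma_j)+\eta$ and letting $\eta\to0$ shows that $\Phi(\sigma_1+\sigma_2)\le\Phi(\sigma_1)+\Phi(\sigma_2)$.

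For a Borel set $E\subset\Sigma\cap\{w>0\}$ let $\sigma_E=w1_E\lambda$. Let $C_r(s)$ be the cube of the grid $r\mathbb Z^n+rU$ that contains $s$. The following holds for almost every $s\in E$ as $r\to0$:

\smallskip
\noindent\textbf{(T)} A code for $\lambda_U$ with $\Gamma_{B(s)}$-distortion $\cE$ yields a code for $\sigma_E(\,\cdot\,|C_r(s))$ with the same cell masses and with $\Gamma$-distortion at most $r^2(\cE+o(1))$.

\smallskip
\noindent Indeed, at a Lebesgue point of $w1_E$ the conditional distribution, rescaled to $U$, converges to $\lambda_U$ in total variation. Compose the code on both sides with a maximal coupling of these two distributions. This alters the input or the output with probability $o(1)$, and Lemma~\ref{lem_reduce}(iii) gives \textbf{(T)}.

Now let $E$ be compact with $\lambda(E)>0$. It meets $(\lambda(E)+o(1))r^{-n}$ grid cubes. Use $m$ levels in each, with $r^n\sim m\lambda(E)/M$ chosen so that the total is at most $M$. The conditional distortion in a cube never exceeds $nr^2/2$. Therefore \textbf{(T)} and the reverse Fatou lemma give
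\[
\limsup_{M\to\infty}M^{2/n}\Delta_M(\sigma_E,\Gamma)\le\lambda(E)^{2/n}\int_Em^{2/n}\Delta_m(\lambda_U,\Gamma_{B(s)})\,w(s)\,ds .
\]
The factor multiplying $w$ is uniformly bounded by \eqref{resample}. Letting $m\to\infty$ and using Lemma~\ref{lem_tile}(ii), we obtain
\[
\Phi(\sigma_E)\le\lambda(E)\bigl(Q\sup\nolimits_Eq\bigr)^{n/(n+2)}.
\]
Given $\eta>0$, choose finitely many disjoint such sets $E$, each satisfying $\sup_Eq\le(1+\eta)\inf_Eq$, so that the integral of $w^{n/(n+2)}$ outside their union is less than $\eta$. Apply \eqref{crude} to the rest of $\sigma$, including its singular part. Subadditivity and $\eta\to0$ yield $\Phi(\sigma)\le(QJ)^{n/(n+2)}$.

\emph{Converse.} We need to turn the restriction of a code to a small window into a code for $\lambda_U$. This is done by the next lemma, proved in Appendix~\ref{appC}.

\begin{lemma}\label{lem_complete}
Let $B\succ0$. Consider partial codes for $\lambda_U$, indexed by a sequence $\ell\to\infty$, with $\Gamma_B$-distortion $\cE=O(\ell^{-2})$. Suppose that $\lambda_U-\av\alpha$ and $\lambda_U-\av\beta$ have mass $O(\ell^{-2})$ on each compact subset of the interior of $U$. Then for every $\xi>0$ and all large $\ell$ there is a code for $\lambda_U$ with distortion at most $\cE+\xi\ell^{-2}$ whose cells are of two kinds:
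\begin{itemize}
\item[(i)] old cells, at most one for each cell of the partial code, with the same $z$ and no larger mass;
\item[(ii)] new cells, at most $\xi\ell^n$ for each $z$, whose total mass averaged over $z$ is at most $\xi$.
\end{itemize}
\end{lemma}

Given a code for $\sigma$ and $\varepsilon>0$, let $\sD$ and $\sD'$ be the first and second marginals of the measure $\varepsilon^{-2}\Gamma\av\gamma$. Also define, for $b\in\R$,
\[
\sN=\varepsilon^n\av{\beta/|\gamma|},\qquad
\sH_b=\av{\bigl(b+\log(\varepsilon^n/|\gamma|)\bigr)_+\,\alpha}.
\]
These measures record where distortion, levels, and entropy are spent. For any of them, a bar denotes the window average, for example
\[
\bar\sD(s)=(\ell\varepsilon)^{-n}\,\sD(s+\ell\varepsilon U),\qquad \ell=1,2,\ldots
\]
By Fubini's theorem, $\int\bar\sD\,d\lambda=|\sD|$, and likewise for the others. Put
\[
F(a)=\min_{\theta>0}\bigl(a\theta^{-2/n}+\log\theta\bigr)=\frac n2\log\frac{2ea}n .
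\]
Appendix~\ref{appD} derives the following local bounds from Lemma~\ref{lem_complete}. The second one is used in Section~\ref{sec5}.

\begin{lemma}\label{lem_local}
Consider codes for $\sigma$ indexed by a sequence $\varepsilon\to0$. At almost every point where $q>0$, for all $\eta,\tau>0$ and $b\in\R$,
\begin{align}
\liminf_{\ell\to\infty}\liminf_{\varepsilon\to0}\,(\bar\sD+\eta\bar\sD'+\tau\bar\sN)&\ge\min_{\theta>0}\bigl(Q_{n,K}\,q\,\theta^{-2/n}+\tau\theta\bigr),\label{loc1}\\
\liminf_{\ell\to\infty}\liminf_{\varepsilon\to0}\,(\bar\sD+\eta\bar\sD'+\bar\sH_b)&\ge w\Bigl(b-\log w+F\bigl(Q^{\rm v}_{n,K}(\det B)^{1/n}\bigr)\Bigr).\label{loc2}
\end{align}
In \eqref{loc1} each code is assumed to have finitely many levels.
\end{lemma}

We may assume $J>0$. Take $M$-level codes along a sequence for which $M^{2/n}\cE$ is bounded, and set $\varepsilon=M^{-1/n}$. Then $|\sD|=|\sD'|=M^{2/n}\cE$ and $|\sN|\le1$. Let $\tau(s)>0$ be bounded and uniformly continuous, so that $\int\tau\bar\sN\,d\lambda-\int\tau\,d\sN\to0$ for each $\ell$. Evaluate the minimum in \eqref{loc1}, integrate, apply Fatou's lemma twice, and let $\eta\to0$. The result is
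\begin{equation}\label{lagr}
\liminf_{M\to\infty}\Bigl(M^{2/n}\cE+\int\tau\,d\sN\Bigr)\ge\frac{n+2}2\int\tau^{\frac2{n+2}}\Bigl(\frac{2Qq}n\Bigr)^{\frac n{n+2}}d\lambda .
\end{equation}
For the constant $\tau_0=2QJ/n$ the right side equals $QJ+\tau_0$. Hence $\liminf M^{2/n}\cE\ge QJ$, which proves Theorem~\ref{thm_main}.

Now suppose $M^{2/n}\cE\to QJ$, and let $\theta^*=(q/J)^{n/(n+2)}$. Take $\tau=\tau_0(1+a\zeta)$, where $\zeta$ is bounded and uniformly continuous and $|a|$ is small. Expanding \eqref{lagr} gives
\[
\liminf_{M\to\infty}\ a\int\zeta\,d\sN\ge a\int\zeta\theta^*d\lambda-O(a^2).
\]
Since $a$ may have either sign, $\sN\to\theta^*\lambda$ weakly. In particular $|\sN|\to1$, so unused indices are negligible. Applying the continuous map $y$ and Lemma~\ref{lem_reduce}(v) proves Theorem~\ref{thm_density}. \qed

\section{The Effect of Common Randomness}
\label{sec4}

In Theorem~\ref{thm_main} common randomness acts only through $Q_{n,K}$, so its effect is the same for all $\mu$, $\psi$, and $\rho$. The following theorem is proved in Appendix~\ref{appE}. We interpret $K^{-2/n}$ as zero for $K=\infty$.

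\begin{theorem}\label{thm_const}
For all $n$ and $K$,
\begin{equation}\label{sandwich}
(1+K^{-2/n})Q_n\le Q_{n,K}\le2Q_n,\qquad(1+K^{-2/n})Q^{\rm v}_n\le Q^{\rm v}_{n,K}\le2Q^{\rm v}_n .
\end{equation}
Both lower bounds are equalities if $K=1$, if $K=\infty$, or if $n=1$. The first is also an equality if $n=2$ and $K=a^2+ab+b^2$ for integers $a,b$. Moreover, there is a constant $C_n$ such that for all $K$,
\begin{equation}\label{order}
Q_{n,K}\le Q_n+C_nK^{-2/n}.
\end{equation}
\end{theorem}

\begin{corollary}
Let Assumption~1 hold with $\psi=\mu$, and suppose $\mu$ is not singular. Then $L_\infty(M)/D_M(\mu)\to1$. If $n=1$, then $L_K(M)/D_M(\mu)\to1+K^{-2}$ for every $K$.
\end{corollary}

\begin{remark}
With unlimited common randomness, preserving the source distribution is thus asymptotically free in every dimension. More generally, when $J>0$, the number of shared bits needed to come within a factor $1+\eta$ of the best limiting excess distortion is $\frac n2\log_2(1/\eta)+O(1)$ as $\eta\to0$. This number does not grow with the rate.
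\end{remark}

\section{Entropy-Coded Quantization at High Resolution}
\label{sec5}

With entropy coding, the excess distortion can be evaluated without knowing the optimal coupling. Let $h$ denote differential entropy.

\begin{theorem}\label{thm_ent}
Let $\rho(x,y)=\|x-y\|^2$. Suppose $\mu$ and $\psi$ have finite second moments and densities with finite differential entropies. Then for every $K\le\infty$,
\[
\lim_{R\to\infty}e^{2R/n}\bigl(L_K^{\rm v}(R)-\hat T\bigr)=Q^{\rm v}_{n,K}\,e^{(h(\mu)+h(\psi))/n}.
\]
\end{theorem}

\noindent\emph{Proof.} Denote the right side by $a^*$, and apply Lemma~\ref{lem_reduce}. Since $\omega=1/(fg)>0$ almost surely, $\sigma$ has no singular part, and
\[
\frac{w(s)^2}{f(x(s))g(y(s))}=\det B(s)\in(0,1].
\]
Thus $(\log w)_+$ is $\sigma$-integrable. So is $(\log w)_-$, because $\sigma$ has a finite second moment. It follows that $\log\det B$ is integrable and
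\begin{equation}\label{entid}
\int\Bigl(F\bigl(Q^{\rm v}_{n,K}(\det B)^{1/n}\bigr)-\log w\Bigr)d\sigma=F(a^*).
\end{equation}
We follow the Lagrangian approach of \cite{GrLiLi02} and first show that
\begin{equation}\label{Lambda}
\Lambda(\varepsilon):=\inf\bigl(\varepsilon^{-2}\cE+H+n\log\varepsilon\bigr)\to F(a^*)\quad\text{as }\varepsilon\to0,
\end{equation}
where the infimum is over codes for $\sigma$.

For the upper bound, let $r=\ell\varepsilon$. Send the identity of the cube $C_r(S)$ and use a separate code in each cube. This gives
\[
\Lambda(\varepsilon)\le H(C_r(S))+n\log r+\int\Lambda_{\ell,\varepsilon}\,d\sigma,
\]
where $\Lambda_{\ell,\varepsilon}(s)$ is the infimum of $\varepsilon^{-2}\cE+H-n\log\ell$ over codes for $\sigma(\,\cdot\,|C_r(s))$. Resampling in $\ell^n$ subcubes shows that $\Lambda_{\ell,\varepsilon}\le n/2$. By \textbf{(T)} and Lemma~\ref{lem_tile}(iii), almost surely
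\[
\limsup_{\ell\to\infty}\limsup_{\varepsilon\to0}\Lambda_{\ell,\varepsilon}\le F\bigl(Q^{\rm v}_{n,K}(\det B)^{1/n}\bigr).
\]
A theorem of R\'enyi and Csisz\'ar (see \cite{LiZe94}) states that $H(C_r(S))+n\log r\to h(\sigma)$ when $h(\sigma)$ and $H(C_1(S))$ are finite. The latter is finite by the moment condition. The reverse Fatou lemma and \eqref{entid} now give $\limsup\Lambda(\varepsilon)\le F(a^*)$.

For the lower bound we must control cells of unusually large mass. Let $V=\log(|\gamma_{Z,I}|/\varepsilon^n)$, so that $H+n\log\varepsilon=-\E V$. The next lemma is proved in Appendix~\ref{appF}.

\begin{lemma}\label{lem_ui}
Along any sequence of codes for which $\varepsilon^{-2}\cE-\E V$ is bounded above, $\varepsilon^{-2}\cE$ is bounded, and $\E(V-b)_+\to0$ uniformly as $b\to\infty$.
\end{lemma}

Apply this to codes that achieve $\Lambda(\varepsilon)$ up to $o(1)$. We have $|\sH_b|=b-\E V+\E(V-b)_+$. Integrating \eqref{loc2} and using Fatou's lemma and \eqref{entid}, we get
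\[
\liminf_{\varepsilon\to0}\bigl((1+\eta)\varepsilon^{-2}\cE-\E V+\E(V-b)_+\bigr)\ge F(a^*).
\]
Letting $\eta\to0$ and $b\to\infty$ proves \eqref{Lambda}.

It remains to pass to the rate constraint. Let $\theta_0=(2a^*/n)^{n/2}$, so that $F(a^*)=n/2+\log\theta_0$. For a code with $H\le R$, choose $\varepsilon^n=\theta_0e^{-R}$. Then \eqref{Lambda} gives $\varepsilon^{-2}\cE\ge n/2-o(1)$, that is, $e^{2R/n}\cE\ge a^*-o(1)$.

Conversely, take codes that achieve $\Lambda(\varepsilon)$ up to $o(1)$. Using them as competitors for $\Lambda(t\varepsilon)$ gives
\[
(t^{-2}-1)\varepsilon^{-2}\cE+n\log t\ge-o(1)\quad\text{for each }t>0 .
\]
Letting $t\to1$ from both sides shows that $\varepsilon^{-2}\cE\to n/2$, and hence $\varepsilon^ne^H\to\theta_0$. With $\varepsilon^n=(1+\eta)\theta_0e^{-R}$, these codes have $H\le R$ for large $R$, and $e^{2R/n}\cE\to(1+\eta)^{2/n}a^*$. Since $\eta>0$ is arbitrary, the theorem follows. \qed

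\section{Conclusion}

We have established output constrained versions of both of Zador's theorems, answering the high-resolution question of \cite{SaLiYu15}. In each case the limit is a product of two factors. One depends on the distributions and the distortion measure, and the other only on the dimension and the amount of common randomness.

Several questions remain. We have not determined all pairs $(n,K)$ for which the lower bounds in \eqref{sandwich} are equalities. When $J=0$, as happens if either distribution is singular, Theorem~\ref{thm_main} shows only that the excess is $o(M^{-2/n})$. Finally, the distortion measure $\|x-y\|$ has a degenerate Hessian and calls for a different local analysis.

\section*{APPENDIX}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{\textbf{Proof of Lemma~\ref{lem_reduce}}}
\label{appA}

\emph{Potentials.} For the squared error put $\sB=\R^n$ and $\kappa=2$. The support of $v^*$ is cyclically monotone, so there is a proper lower semicontinuous convex function $u$ with $2y\in\partial u(x)$ on $\supp v^*$ \cite{Vil09,Roc70}. Let $\varphi(x)=\|x\|^2-u(x)$ and $\tilde\varphi(y)=\|y\|^2-u^*(2y)$, where $u^*$ is the convex conjugate.

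Under Assumption~2 let $\sB$ be a closed ball containing both supports, and choose $\kappa$ with $\nabla^2c\preceq\kappa\,\Id$ on $\sB-\sB$. Kantorovich duality \cite[Theorem~5.10]{Vil09} gives Lipschitz functions $\varphi,\tilde\varphi$ on $\sB$ with $\varphi(x)=\min_{y\in\sB}(c(x-y)-\tilde\varphi(y))$, the minimum being attained at $y$ whenever $(x,y)\in\supp v^*$. Then $u(x)=\frac\kappa2\|x\|^2-\varphi(x)$, extended by $+\infty$ outside $\sB$, is convex, being a maximum of convex functions.

In both cases the function
\[
\Omega(x,y)=c(x-y)-\varphi(x)-\tilde\varphi(y)
\]
is nonnegative on $\sB\times\sB$ and vanishes on $\supp v^*$. On that support, $\kappa x-\nabla c(x-y)\in\partial u(x)$.

\emph{Parametrization.} Every $s\in\R^n$ has a unique decomposition $s=x(s)+p(s)$ with $p(s)\in\partial u(x(s))$. Both maps are $1$-Lipschitz, and $p$ is the gradient of $u(x(s))+\frac12\|p(s)\|^2$ \cite{Min62}, \cite[Section~31]{Roc70}. Let $\Sigma$ and $\sigma$ be the images of $\supp v^*$ and $v^*$ under
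\[
(x,y)\mapsto x+\kappa x-\nabla c(x-y).
\]
Since $\nabla c$ is injective, this map is injective on the support. Write its inverse as $(x(s),y(s))$, or $(x_s,y_s)$. The set $\Sigma$ is closed and $y$ is continuous: for the squared error $y=p/2$, and under Assumption~2 the support is compact. The claim about moments is clear. Define $\Gamma(s,t)=\Omega(x_s,y_t)\ge0$.

\emph{Parts (i)--(iii).} Put $d=x_s-x_t$. The gradient formula for $p$ gives
\[
\Gamma_0(s,t):=u(x_s)-u(x_t)-p_t\cdot d=\int_0^1\bigl(p(t+a(s-t))-p_t\bigr)\cdot(s-t)\,da-\tfrac12\|p_s-p_t\|^2 .
\]
Taylor's formula and $\Omega(x_t,y_t)=0$ give
\[
\Gamma(s,t)=\Gamma_0(s,t)+\int_0^1(1-a)\,d^T\bigl(\nabla^2c(x_t-y_t+ad)-\kappa\,\Id\bigr)d\;da .
\]
Hence $\Gamma\le\Gamma_0\le\frac12\|s-t\|^2$, proving (ii).

Fixing one argument of $\Gamma$ in (ii) shows that $\varphi$ and $\tilde\varphi$ are integrable under $\mu$ and $\psi$, respectively. Their integrals sum to $\hat T$. A code for $\sigma$ gives a code from $\mu$ to $\psi$ through $X=x_S$ and $Y=y_T$. Conversely, given the latter, apply it to $x_S$ and draw $T$ from the conditional distribution of $\sigma$ given $y_T=Y$. This proves (i).

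At almost every $s_0\in\Sigma$ the derivative $A=Dx(s_0)$ exists, and it is symmetric because $p$ is a gradient. The two formulas above then give the expansion in (iii), with
\begin{equation}\label{Bdef}
2B=A(\Id-A)+A(\nabla^2c-\kappa\,\Id)A ,
\end{equation}
where $\nabla^2c$ is evaluated at $x(s_0)-y(s_0)$. At density points of $\Sigma$, (ii) implies $0\preceq B\preceq\frac12\Id$.

\emph{Part (iv).} On $\Sigma$ we have $\nabla c(x-y)=\kappa x-p$. Where $y_s\ne x_s$, the inverse function theorem shows that $y$ is locally Lipschitz. On the rest of $\Sigma$ it agrees with $x$. Thus $\Sigma$ is a countable union of Borel sets on which $y$ is Lipschitz. Consequently $y$ has an approximate derivative $Dy$ almost everywhere on $\Sigma$, and the area formula applies \cite{EvGa92}. Differentiating the identity gives $(\nabla^2c)Dy=\Id-A+(\nabla^2c-\kappa\,\Id)A$. By \eqref{Bdef},
\begin{equation}\label{detB}
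\det B=\det A\cdot\det(\tfrac12\nabla^2c)\cdot\det Dy .
\end{equation}

Let $G\subset\Sigma$ be the set where $w>0$ and both $A$ and $Dy$ are nonsingular. By \eqref{detB} it contains almost all points considered in (iv). By the area formula, preimages in $G$ of null sets under $x$ or $y$ are null. At almost every point where it is finite, each of $\varphi,\tilde\varphi$ is differentiable, and is finite and continuous nearby. Hence, for almost every $s_0\in G$, this is true of $\varphi$ at $x_0=x(s_0)$ and of $\tilde\varphi$ at $y_0=y(s_0)$.

Fix such an $s_0$. Suppose $x_k\to x_0$, $y_k\in\sB$, and $\Omega(x_k,y_k)\to0$. Uniformly for $x'$ near $x_0$,
\[
\varphi(x')-\varphi(x_k)\le c(x'-y_k)-c(x_k-y_k)+o(1).
\]
The $y_k$ are bounded. Under Assumption~2 this is automatic, and for the squared error it follows by taking $x'=x_k+ay_k/\|y_k\|$ with a small fixed $a>0$. For any limit point $y'$, the function $c(\,\cdot-y')-\varphi$ has a local minimum at $x_0$. So
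\[
\nabla c(x_0-y')=\nabla\varphi(x_0)=\nabla c(x_0-y_0),
\]
and therefore $y_k\to y_0$. The same argument applies with the two variables interchanged.

If $s_k\to s_0$ and $\Gamma(s_k,t_k)\to0$, we conclude that $y(t_k)\to y_0$. Since $\Omega(x(t_k),y(t_k))=0$, also $x(t_k)\to x_0$, and so $t_k\to s_0$. The other case is symmetric. Thus (iv) holds at almost every point of $G$.

\emph{Part (v).} Remove a null set from $G$ so that $G$ is Borel, carries no singular mass, and satisfies the conclusion of (iv) everywhere. If $s_0\in G$, $s\in\Sigma$, and $x_s=x_{s_0}$, then $\Gamma(s_0,s)=0$, so $s=s_0$. The same holds for $y$. The area formula therefore gives
\[
f(x_s)=\frac{w(s)}{|\det A(s)|},\qquad g(y_s)=\frac{w(s)}{|\det Dy(s)|}
\]
almost everywhere on $G$. Together with \eqref{detB}, this proves (v) on $G$.

The rest of $\sigma$ is carried by a Lebesgue null set, the set $\{\det A=0\}$, and the set $\{\det Dy=0\}$. The first two have null image under $x$, and the third has null image under $y$. On any Lebesgue null set, $f=\infty$ holds $\mu$-a.e.\ and $g=\infty$ holds $\psi$-a.e. Hence $\omega(x_s,y_s)=0$ for $\sigma$-a.e.\ $s\notin G$. By \eqref{detB}, $\det B=0$ almost everywhere on $\{w>0\}\setminus G$. \qed

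\subsection{\textbf{Proof of Lemma~\ref{lem_tile}}}
\label{appB}

Let $B,B'\succ0$, and take a code for $\lambda_U$ with $\Gamma_B$-distortion $\cE$. Choose a matrix $\Theta$ with $\det\Theta=1$ and $\Theta^TB'\Theta=(\det B'/\det B)^{1/n}B$. Tile $\R^n$ with translates of $a\Theta U$, and let $a\to0$. There are $N=a^{-n}(1+O(a))$ tiles inside $U$, and $O(a^{1-n})$ others that meet $U$. Put a scaled copy of the code in each inner tile, and a single resampling cell in each remaining piece of $U$. The result is a code for $\lambda_U$ whose $\Gamma_{B'}$-distortion and entropy are at most
\[
a^2(\det B'/\det B)^{1/n}\bigl(\cE+O(a)\bigr)\quad\text{and}\quad H-n\log a+O(a).
\]

Suppose the original code has $m(z)$ cells, where $m$ is bounded. For finite $K$, use the value $z+j$ modulo $K$ in the $j$th inner tile. For $K=\infty$, first reparametrize $z$ so that $m$ is monotone, and use $z+j/N$ modulo $1$. These shifts preserve $\nu$. For every $z$ the inner tiles now contain $N\av1+O(1)$ cells, so the new code has at most $a^{-n}(\av1+O(a))$ levels.

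Taking $B'=\Id$ proves (i). Applying the construction to nearly optimal codes for $\Gamma_{\Id}$ proves the upper bounds in (ii) and (iii), and (i) gives the matching lower bounds. For singular $B$, compare with $B+\eta\,\Id$ and let $\eta\to0$. \qed

\subsection{\textbf{Proof of Lemma~\ref{lem_complete}}}
\label{appC}

Put $\delta=1/\ell$. After a linear change of variables, the distortion is the squared error and $\lambda_U$ becomes the uniform distribution $\lambda_P$ on a closed parallelepiped $P$. Norms of functions refer to $\lambda_P$. By \eqref{pyth}, $\cE=\cE_1+\cE_2$, where
\[
\cE_1=\av{\int\|s-\bar s\|^2\alpha(ds)},\qquad\cE_2=\av{\int\|t-\bar s\|^2\beta(dt)}.
\]

\emph{The encoder.} Fix a small $a>0$ and a Lipschitz function $\chi:P\to[0,1]$, compactly supported in the interior of $P$, with $\int(1-\chi)\,d\lambda_P<a^4$. For every bounded Borel function $\phi$,
\begin{equation}\label{cutoff}
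\Bigl|\int\phi\,d\av{\chi(\bar s)\alpha}-\int\phi\chi\,d\lambda_P\Bigr|\le C\delta\|\phi\|_2+C\delta^2\|\phi\|_\infty ,
\end{equation}
with $C$ independent of $\ell$ and $\phi$. Indeed, replacing $\chi(\bar s)$ by $\chi(s)$ costs at most ${\rm Lip}(\chi)\,\cE_1^{1/2}\|\phi\|_2$, by the Cauchy--Schwarz inequality and $\av\alpha\le\lambda_P$. Replacing $\av\alpha$ by $\lambda_P$ on $\supp\chi$ gives the second term. The same argument, with $\cE_2$, proves \eqref{cutoff} with $\beta$ in place of $\alpha$.

The input marginals of the old cells will be $\chi(\bar s)\alpha$. For each $z$, subtract their sum from $\lambda_P$ and split the remainder along a cubic grid of mesh $\delta/a$. The pieces will be the input marginals of the new cells. There are at most $C_Pa^n\ell^n$ of them, where $C_P$ depends only on $P$. By \eqref{cutoff} with $\phi=1$, their average total mass is at most $a^4$ for large $\ell$. Their average total squared error about their centroids is therefore
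\[
\cE_3\le n(\delta/a)^2a^4=na^2\delta^2 .
\]
We have defined an encoder for $S\sim\lambda_P$. Its centroid $\bar S=\E[S|I,Z]$ satisfies $\E\|S-\bar S\|^2\le\cE_1+\cE_3$.

\emph{The decoder.} Generate $T\sim\lambda_P$ from $\bar S$ by an optimal quadratic coupling, and let $W^2=\E\|T-\bar S\|^2$. Since $(\bar S,S)$ is also such a coupling, $W^2=O(\delta^2)$. By \eqref{pyth}, the distortion of the code is at most $\cE_1+\cE_3+W^2$. As $a$ is arbitrary, it suffices to prove
\begin{equation}\label{goal}
W^2\le\cE_2+\cE_3+o(\delta^2).
\end{equation}

\emph{The dual potential is small.} Kantorovich duality gives functions $\phi,\tilde\phi$ on $P$, with Lipschitz constant $2\,{\rm diam}\,P$, such that
\begin{equation}\label{dual}
\phi(t)+\tilde\phi(s)\le\|t-s\|^2
\end{equation}
with equality at $(s,t)=(\bar S,T)$ almost surely. Normalize them so that $\int\phi\,d\lambda_P=0$. Then $\nabla\phi(T)=2(T-\bar S)$ almost surely, so $\|\nabla\phi\|_2=O(\delta)$. For any fixed smooth function $\zeta$ on $\R^n$, two Taylor expansions give
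\begin{align*}
\tfrac12\int\nabla\zeta\cdot\nabla\phi\,d\lambda_P&=\E[\zeta(T)-\zeta(\bar S)]+O(\delta^2)\\
&=\E[\zeta(S)-\zeta(\bar S)]+O(\delta^2)=O(\delta^2).
\end{align*}
The linear term of the second expansion vanishes because $\E[S|\bar S]=\bar S$.

By the Poincar\'e inequality, $\phi/\delta$ is bounded in the Sobolev space $H^1(P)$. By the last display, the gradient of any weak limit is orthogonal to every $\nabla\zeta$. These functions $\zeta$ are dense in $H^1(P)$, so the limit is constant, and hence zero. Rellich's theorem and the uniform Lipschitz bound now yield
\begin{equation}\label{small}
\|\phi\|_2=o(\delta),\qquad\|\phi\|_\infty=o(1).
\end{equation}

\emph{Conclusion.} In \eqref{dual} take $s$ to be the centroid of a cell. For an old cell, integrate in $t$ against $\chi(\bar s)\beta$, where $\beta$ comes from the original partial code. For a new cell, integrate against its input marginal. These new marginals sum, on average, to $\lambda_P-\av{\chi(\bar s)\alpha}$. Therefore
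\[
W^2=\int\phi\,d\lambda_P+\E\tilde\phi(\bar S)\le\cE_2+\cE_3+\int\phi\,d\av{\chi(\bar s)\alpha}-\int\phi\,d\av{\chi(\bar s)\beta}.
\]
By \eqref{cutoff} and \eqref{small}, each of the last two integrals equals $\int\phi\chi\,d\lambda_P+o(\delta^2)$. This proves \eqref{goal}. \qed

\smallskip
We record a bound on the entropy $H'$ of the completed code. Let $m'$ denote its cell masses, and attach any numbers $m\ge m'$ to the old cells. Since $m'\log(m/m')\le m-m'$, and each new cell satisfies $-m'\log(\ell^nm')\le\ell^{-n}$,
\begin{equation}\label{entcomp}
H'-n\log\ell\le-\av{m'\log(\ell^nm)}_{\rm old}+\av{m-m'}_{\rm old}+\xi .
\end{equation}

\subsection{\textbf{Proof of Lemma~\ref{lem_local}}}
\label{appD}

Fix $s_0$ with $q(s_0)>0$ at which Lemma~\ref{lem_reduce}(iii) and (iv) hold, and write $w=w(s_0)$ and $B=B(s_0)$. By the Lebesgue differentiation theorem, we may also assume that the total variation of $\sigma-w\lambda$ on $s_0+rU$ is $o(r^n)$.

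Suppose the left side of \eqref{loc1} or \eqref{loc2} is finite. Choose a diagonal sequence $(\ell,\varepsilon)$ that realizes it. Along this sequence $\bar\sD$ and $\bar\sD'$ are bounded, and $r=\ell\varepsilon$ can be made to tend to zero as fast as we wish.

Rescale so that $s_0+rU$ becomes $U$, dividing all masses by $wr^n$ and $\Gamma$ by $r^2$. We keep the same symbols for the rescaled code, measure, and distortion function. Taking $r$ small enough, we can arrange that
\begin{equation}\label{flat}
\|\sigma|_U-\lambda_U\|_{TV}\le\ell^{-3},\qquad|\Gamma-\Gamma_B|\le\ell^{-3}\ \text{ on }(\Sigma\cap U)^2 .
\end{equation}
The integrals of $\Gamma$ against $\av\gamma$ over $U\times\R^n$ and $\R^n\times U$ are now $\bar\sD/(w\ell^2)$ and $\bar\sD'/(w\ell^2)$.

\emph{Long jumps are rare.} For $d>0$ let $A_d$ be the set of pairs in $\Sigma^2$ at distance at least $d$ with at least one member in $U$. We claim that $\Gamma$ is bounded away from zero on $A_d$ for large $\ell$. Otherwise, in the original coordinates, there are pairs with $\Gamma(s,t)=o(r^2)$, $\|s-t\|\ge dr$, and one member within $\sqrt n\,r$ of $s_0$. By Lemma~\ref{lem_reduce}(iv), both members tend to $s_0$. Their distances from $s_0$ are $O(\|s-t\|)$, so part (iii) bounds $\Gamma(s,t)$ below by a positive multiple of $\|s-t\|^2$. This is a contradiction. Hence
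\begin{equation}\label{jumps}
\av\gamma(A_d)=O(\ell^{-2})\quad\text{for each }d>0 .
\end{equation}

\emph{A partial code.} Fix $\xi\in(0,\frac12)$. Call a cell \emph{inner} if both $\alpha(U)$ and $\beta(U)$ are at least $(1-\xi)|\gamma|$. Let $a$ be the density of $\sigma\wedge\lambda_U$ with respect to $\sigma$. Discard all cells that are not inner, and multiply the others by $a(s)a(t)$. This preserves the product form and gives a partial code for $\lambda_U$. Its $\Gamma_B$-distortion is at most $\bar\sD/(w\ell^2)+\ell^{-3}$.

We check the remaining hypothesis of Lemma~\ref{lem_complete}. Let $E$ be a compact subset of the interior of $U$, and let $E'$ be a compact neighborhood of $E$ in that interior. If $\beta(U^c)>\xi|\gamma|$, then $\alpha(E')\le\xi^{-1}\gamma(E'\times U^c)$. By this and the symmetric bound, every discarded cell satisfies
\[
\gamma(E'\times E')\le\xi^{-1}\bigl(\gamma(E'\times U^c)+\gamma(U^c\times E')\bigr).
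\]
By \eqref{jumps}, discarding cells removes mass $O(\ell^{-2})$ from $E'\times E'$. By \eqref{flat}, the factor $a(s)a(t)$ removes $O(\ell^{-3})$ more. Pairs with one member in $E$ and the other outside $E'$ have mass $O(\ell^{-2})$, again by \eqref{jumps}. So both marginals of the partial code fall short of $\lambda_U$ by $O(\ell^{-2})$ on $E$. Lemma~\ref{lem_complete} thus gives a code for $\lambda_U$ with distortion at most
\begin{equation}\label{newdist}
\ell^{-2}\bigl(\bar\sD/w+\xi+o(1)\bigr).
\end{equation}

\emph{Proof of \eqref{loc1}.} We have $\av{\beta(U)/|\gamma|}=\ell^n\bar\sN$. Hence the completed code has on average at most $\theta\ell^n$ cells, where $\theta=\bar\sN/(1-\xi)+\xi$. Lemma~\ref{lem_tile}(i) and \eqref{newdist} give
\[
\bar\sD+w\xi+o(1)\ge Q_{n,K}\,q\,\theta^{-2/n}.
\]
Since $\bar\sN$ is bounded, adding $\tau\bar\sN$ and letting $\xi\to0$ proves \eqref{loc1}.

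\emph{Proof of \eqref{loc2}.} For an old cell let $m=|\gamma|$ be the rescaled mass of the cell it came from. Then $m'\le\alpha(U)\le m\le\alpha(U)/(1-\xi)$ and $1-\xi\le\av{m'}_{\rm old}\le1$. Thus $\av{m-m'}_{\rm old}=O(\xi)+o(1)$. Using \eqref{entcomp},
\begin{align*}
\bar\sH_b/w&=\av{\bigl(b-\log(w\ell^nm)\bigr)_+\alpha(U)}\ge\av{\bigl(b-\log(w\ell^nm)\bigr)m'}_{\rm old}\\
&\ge b-\log w+\log\theta-O(\xi)-o(1),
\end{align*}
where now $\theta=e^{H'}\ell^{-n}$. Lemma~\ref{lem_tile}(i) and \eqref{newdist} give
\[
\bar\sD/w+\xi+o(1)\ge Q^{\rm v}_{n,K}(\det B)^{1/n}\theta^{-2/n}.
\]
Add the two inequalities and let $\xi\to0$. \qed

\subsection{\textbf{Proof of Theorem~\ref{thm_const}}}
\label{appE}

\emph{The bounds \eqref{sandwich}.} The upper bounds follow by resampling. For any code for $\lambda_U$, conditional independence gives
\[
\E\|S-T\|^2\ge\E\|S-\E[S|I,Z]\|^2+\E\|T-\E[T|I,Z]\|^2 .
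\]
Given $Z$, the index $I$ is a stochastic quantization of $S$ with $M$ values, and its average entropy is $H$. For finite $K$, the pair $(I,Z)$ is a stochastic quantization of $T$ with $KM$ values and entropy $H+\log K$. A stochastic quantizer is a function of its input and an independent random variable. Conditioning on that variable increases neither the entropy nor the minimum mean square error. So the definitions of $Q_n$ and $Q_n^{\rm v}$, with Jensen's inequality for the latter, give the lower bounds. For $K=\infty$ we drop the second term. The bounds coincide for $K=1$.

\emph{Periodic codes.} Consider a code for $\lambda$ that is invariant under a lattice of translations. Suppose that $\supp\alpha\cup\supp\beta$ has uniformly bounded diameter, and that one period contains the same finite list of cell masses $m$ for every $z$. Let $\theta$, $D$, and $H_0$ be the number of cells, the squared error, and $-\sum m\log m$, each per unit volume. We claim that
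\begin{equation}\label{periodic}
Q_{n,K}\le\theta^{2/n}D,\qquad Q^{\rm v}_{n,K}\le e^{2H_0/n}D .
\end{equation}
Shrink the code by the factor $1/\ell$ and keep the cells contained in $U\times U$. For large $\ell$ no mass is missing on a given compact subset of the interior, so Lemma~\ref{lem_complete} applies. The completed code has at most $(\theta+\xi+o(1))\ell^n$ levels and distortion at most $(D+\xi+o(1))\ell^{-2}$. By \eqref{entcomp}, its entropy is at most $H_0+n\log\ell+O(\xi)+o(1)$. This proves \eqref{periodic}.

\emph{The equality cases.} We use dithering and its staggered and nested versions \cite{LiKlKl10,ZhTi24,Tia26}. Let $\mathsf q$ be a lattice-periodic quantizer with centroid outputs and mean square error $D_0$. Partition a bounded fundamental domain into sets $A_1,\ldots,A_K$ of equal volume, and choose points $a_1,\ldots,a_K$. Given $Z=z$, output
\[
T=\mathsf q(S-a_z)+\Xi,
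\]
where the decoder draws $\Xi$ uniformly from $A_z$. Averaged over $z$, the variable $\Xi$ is uniform on the fundamental domain, so this is a periodic code for $\lambda$. By \eqref{pyth}, its distortion is $D=D_0+\E\|\Xi-a_Z\|^2$.

For $K=\infty$, take $\Xi=a_Z$ uniform on the fundamental domain, so that $D=D_0$. Let $\mathsf q$ be the periodic extension of a nearly optimal finite quantizer for $\lambda_U$. Then \eqref{periodic} gives $Q_{n,\infty}\le Q_n$ and $Q^{\rm v}_{n,\infty}\le Q^{\rm v}_n$.

Next let $\mathsf q$ be the nearest-point quantizer of a lattice of unit covolume, and suppose this lattice has a geometrically similar superlattice of index $K$. Take the $a_z$ to be coset representatives and the $A_z$ their Voronoi cells in the superlattice. Then $D=(1+K^{-2/n})D_0$, $\theta=1$, and $H_0=0$.

For $n=1$ this applies to $\mathbb Z$ and every $K$. Here $D_0=1/12=Q_1=Q_1^{\rm v}$, since a cell of length measure $m$ contributes at least $m^3/12$ and $\sum m^3\ge e^{-2H}$. For $n=2$, the hexagonal lattice has $D_0=Q_2$ \cite[Section~8]{GrLu00}. Division by an Eisenstein integer gives it a similar superlattice of any index $a^2+ab+b^2\ge1$.

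\emph{The bound \eqref{order}.} The case $n=1$ is done. For $n=2$, use the hexagonal lattice and cut its fundamental parallelogram into $K$ parts of equal area and diameter $O(K^{-1/2})$. This can be done with $\lfloor\sqrt K\rfloor$ strips holding nearly equal numbers of parts. Taking $a_z\in A_z$ gives $D\le Q_2+O(1/K)$.

Let $n\ge3$. Below, $C$ denotes constants depending only on $n$. For a large integer $L$, place on the torus $\R^n/L\mathbb Z^n$ an optimal $L^n$-point codebook for the cube of side $L$. Its mean square error is at most $D_0=L^2D_{L^n}(\lambda_U)$, which tends to $Q_n$.

While some point of the torus is farther than $R_0$ from the codebook, add it. Each addition lowers the squared error by at least $R_0^2/2$ on a ball of radius $R_0/4$. For a suitable $R_0$ depending only on $n$, it therefore lowers the integrated error by at least $D_0$. If $jL^n$ points are added in all, the final mean square error satisfies $D_1\le(1-j)D_0$. So the final point density $\theta=1+j$ satisfies
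\[
\theta\le2,\qquad\theta^{2/n}D_1\le D_0 .
\]
The Voronoi cells $V$ of the resulting periodic codebook are convex and have diameter at most $2R_0$.

For $0\le a\le1$, let $\sigma_a$ be the image of $\lambda$ on the torus under the map that contracts each cell toward its centroid $\bar s$ by the factor $a$. For $a>0$ and smooth periodic $\zeta$,
\begin{align*}
\Bigl|\int_V\bigl(\zeta(s)-\zeta(\bar s+a(s-\bar s))\bigr)ds\Bigr|
&\le2R_0\int_a^1\!\!\int_V\|\nabla\zeta(\bar s+t(s-\bar s))\|\,ds\,dt\\
&\le2R_0\,\lambda(V)^{1/2}\|\nabla\zeta\|_{L^2(V)}\int_a^1t^{-n/2}dt .
\end{align*}
Summing over the cells gives $\|\sigma_a-\lambda\|_{-1}^2\le Ca^{2-n}L^n$, where $\|\cdot\|_{-1}$ is the Hilbert norm dual to $\|\nabla\zeta\|_{L^2}$.

Take $a=K^{-1/n}$. Independent uniform translates of $\sigma_a-\lambda$ have mean zero. Hence there are $K$ translations for which the average of the translates has squared norm at most $Ca^{2-n}L^n/K=Ca^2L^n$. For any measure $\sigma'$ on the torus with mass $L^n$, one has $W_2(\sigma',\lambda)\le2\|\sigma'-\lambda\|_{-1}$ \cite{Pey18}. Also $W_2^2(\sigma_0,\sigma_a)\le Ca^2L^n$. Thus the average of the same $K$ translates of the centroid measure $\sigma_0$ can be transported to $\lambda$ at quadratic cost at most $Ca^2L^n$.

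Use the $K$ translated partitions as encoders, and the periodic lift of this transport as the decoder. By \eqref{pyth} and \eqref{periodic},
\[
Q_{n,K}\le\theta^{2/n}(D_1+Ca^2)\le D_0+CK^{-2/n}.
\]
Letting $L\to\infty$ completes the proof. \qed

\subsection{\textbf{Proof of Lemma~\ref{lem_ui}}}
\label{appF}

We use the notation of Appendix~\ref{appA} and a lower bound on the duality gap of the kind used in \cite{CaPeTa23}. For arbitrary $x,y\in\R^n$ put $s=x+2y$. The inequalities $u(x)\ge u(x_s)+p_s\cdot(x-x_s)$ and $u^*(2y)\ge2y\cdot x_s-u(x_s)$ give
\[
\Omega(x,y)=u(x)+u^*(2y)-2x\cdot y\ge(x-x_s)\cdot(p_s-2y)=\|x-x_s\|^2 .
\]
For a code for $\sigma$, let $X=x_S$, $Y=y_T$, and
\[
\Upsilon=\|X+2Y\|^2+\log f(X)+\log g(Y).
\]
Since the marginals of $X$ and $Y$ are fixed, $\Upsilon$ is uniformly integrable over all codes.

For $\eta>0$ define $\Psi_\eta$ by
\begin{equation}\label{split}
V=\eta\,\varepsilon^{-2}\Gamma(S,T)+\Upsilon+\Psi_\eta .
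\end{equation}
Every code satisfies $\av{|\gamma|\gamma}=\av{\alpha\otimes\beta}\le\sigma\otimes\sigma$. Consequently
\begin{align*}
\E e^{\Psi_\eta}&\le\varepsilon^{-n}\iint e^{-\eta\Omega(x,y)/\varepsilon^2-\|x+2y\|^2}dx\,dy\\
&\le(2\varepsilon)^{-n}\iint e^{-\eta\|x-x_s\|^2/\varepsilon^2-\|s\|^2}dx\,ds=(\pi/2)^n\eta^{-n/2}.
\end{align*}
Taking $\eta=\frac12$ and using Jensen's inequality gives
\[
\varepsilon^{-2}\cE-\E V\ge\tfrac12\varepsilon^{-2}\cE-C,
\]
with $C$ independent of the code and of $\varepsilon$. This proves the first assertion, and also shows that $\Lambda$ is bounded below. By \eqref{split},
\[
\E(V-b)_+\le\eta\,\varepsilon^{-2}\cE+\E(\Upsilon+\Psi_\eta-b)_+ .
\]
For fixed $\eta$ the last term tends to zero uniformly as $b\to\infty$. Since $\eta$ is arbitrary, the second assertion follows. \qed

\end{document}
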